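\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\ochi}{\overline{\chi}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\ft}{\mathsf{t}}
\newcommand{\fr}{\mathsf{r}}
\newcommand{\fq}{\mathsf{q}}
\newcommand{\fc}{\mathsf{c}}
\DeclareMathOperator{\rV}{V}
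\DeclareMathOperator{\rK}{K}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[First-order $\mathrm{K}_0$-theory of unit-regular rings]{Every interpolation group is elementarily equivalent to the $\mathrm{K}_0$-group of a locally unit-regular ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The monoid $\rV(R)$, which encodes the nonstable $\rK_0$-theory of a locally unit-regular ring~$R$, is the positive cone of an interpolation group. Not every such cone arises in this way. We prove that no obstruction is expressible in first-order logic:
\begin{enumerate}
\item Every directed interpolation group~$G$ has an elementary extension whose positive cone is $\rV(R)$ for a locally unit-regular algebra~$R$, over any prescribed field. Any homomorphism from the monoid of a unital regular algebra to~$G^+$ can be lifted at the same time.
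\item Consequently, the first-order theory of the monoids $\rV(R)$, for $R$ locally unit-regular, is axiomatized by cancellativity, conicality, and refinement.
\item A directed interpolation group which is either saturated, or countable and recursively saturated, is itself the $\rK_0$-group of such a ring.
\end{enumerate}
Nothing is assumed about ideals, torsion, divisibility, or perforation. The proof combines a local-global criterion for solving linear inequalities in interpolation groups with a fixed point argument in abelian categories.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Which commutative monoids have the form $\rV(R)$, the monoid of Murray-von Neumann equivalence classes of idempotent matrices, for a von Neumann regular ring~$R$? This is Goodearl's ``Fundamental Open Problem'' \cite{Gdsd}; see Ara~\cite{Ara} for a survey. Every such monoid is conical and has the refinement property. We deal here with the cancellative case. On the side of rings, this means that $R$ is \emph{locally unit-regular}: each finite subset lies in a unit-regular corner $eRe$. On the side of monoids, the candidates are the positive cones of the (directed) interpolation groups.

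The unperforated interpolation groups, that is, the dimension groups, are realized in the countable case by Elliott~\cite{Ell} together with Effros, Handelman, and Shen~\cite{EHS}, and in cardinality~$\aleph_1$ by Goodearl and Handelman~\cite{GH}. Goodearl~\cite{Gtors} realized certain groups with torsion. The general realization theorems of Ara, Bosa, and Pardo~\cite{ABP} and of Ara, Bosa, Cantier, Pardo, and Vilalta~\cite{ABCPV} concern tame monoids, and a cancellative tame monoid is unperforated (Ara and Goodearl~\cite{AG}). Arbitrary interpolation groups can be very far from this (Wehrung~\cite{WEmb}).

In the negative direction, Wehrung found a dimension group of cardinality~$\aleph_2$ which is not realizable~\cite{WNonMeas}, then finite diagrams that separate regular rings from exchange rings, together with an exchange ring of stable rank~$1$ whose monoid comes from no regular ring~\cite{WLift}. He also proved that the class of all monoids of regular rings is not definable in any infinitary language $\mathcal{L}_{\infty\lambda}$ \cite{WAnti}. These results leave open whether the monoids of unit-regular rings obey some \emph{finitary} law besides the obvious ones. We prove that they do not.

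\begin{mainthm}
Let $K$ be a field. Every interpolation group~$G$ has an elementary extension~$G^*$ whose positive cone is isomorphic to $\rV(R)$ for some locally unit-regular $K$-algebra~$R$.
\end{mainthm}

Theorem~\ref{T:Main} adds a cardinality bound and the lifting of one arrow. By~\cite{WNonMeas}, one cannot always take $G^*=G$. One can do so if $G$ is sufficiently saturated (Corollary~\ref{C:Sat}). We do not prove that one can do so for every countable~$G$, and we do not treat non-cancellative monoids.

\subsection*{The first ingredient}
A regular ring has to assign a class to the kernel of every matrix, and those classes are subject to linear inequalities with arbitrary integer coefficients. In a dimension group, a finite system of inequalities can be solved coordinatewise, thanks to~\cite{EHS}. Theorem~\ref{T:Criterion} is a substitute valid in every interpolation group. It gives three conditions, on an extension $G\subseteq H$, under which every finite system solvable in~$H$ is solvable in~$G$. Its proof uses Fourier-Motzkin elimination, a Euclidean algorithm, and a reduction modulo a maximal bad ideal. The separation of an ``abelian'' from a ``divisible'' case is in the spirit of \cite[Section~6]{AGPS}.

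\subsection*{The second ingredient}
We build rings by adjoining generic subobjects to abelian categories, in the tradition of the universal constructions of Bergman~\cite{Berg} and Schofield~\cite{Scho}. For representations of quivers, Crawley-Boevey~\cite{CB} expresses the asymptotic size of a generic kernel as a maximum of Euler characteristics. In an interpolation group this maximum need not exist, so we adjoin it formally. A fixed point argument of Knaster-Tarski type (Lemma~\ref{L:Fix}) shows that the resulting extension satisfies the three conditions. Auslander's coherent functors~\cite{Aus} then turn a solution of the inequalities into an abelian category.

\section{Organization of the paper}\label{S:Org}

Rings are associative and may lack a unit, groups are abelian, and $\ZZ^+=\{0,1,2,\dots\}$. A field~$K$ is fixed throughout.

\textbf{In Sections~\ref{S:Groups} and~\ref{S:Cats}}, we collect what we need about interpolation groups and about length functions on abelian categories.

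\textbf{In Section~\ref{S:Approx}}, we solve consistent systems of inequalities, up to an error that depends only on their coefficients.

\textbf{In Section~\ref{S:Exact}}, we remove that error under two further assumptions, thus obtaining the criterion.

\textbf{In Section~\ref{S:Sup}}, we introduce the group of formal suprema and verify the first condition of the criterion.

\textbf{In Section~\ref{S:Cores}}, we verify the other two conditions.

\textbf{In Section~\ref{S:Compl}}, we adjoin a common complement to two subobjects of equal length.

\textbf{In Section~\ref{S:Rings}}, we iterate that step and prove the Main Theorem.

\textbf{In Section~\ref{S:Pbs}}, we state the questions that remain.

\section{Basic notions about interpolation groups}\label{S:Groups}

An \emph{interpolation group} will always mean a \emph{directed} partially ordered abelian group~$G$ in which, whenever $a_i\leq b_j$ for all~$i,j$ in nonempty finite index sets, there is~$c$ with $a_i\leq c\leq b_j$ for all~$i,j$. The positive cones of these groups are exactly the cancellative conical refinement monoids, and they satisfy Riesz decomposition. An \emph{ideal} is a directed convex subgroup. Ideals and quotients of interpolation groups are interpolation groups, and the sum of two ideals $I$ and~$J$ is an ideal with positive cone $I^++J^+$. See \cite[Chapter~2]{Gpoag}.

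For $e\in G^+$, we denote by $\gen{e}$ the ideal generated by~$e$. By Riesz decomposition, the elements of~$G^+$ having no nonzero common lower bound with~$e$ in~$G^+$ form the positive cone of an ideal, denoted by~$e^\perp$.

\begin{lemma}[folklore]\label{L:Riesz}
Let $G$ be an interpolation group and let $e\in G^+$.
\begin{enumerate}
\item If $a\in\gen{e}^+$ and $m\geq1$, then $a=mw+r$ with $w\geq0$ and $0\leq r\leq me$.
\item If $y\in e^\perp$, $a\in G^+$, and $y\leq a$ modulo~$\gen{e}$, then $y\leq a$. In particular, $\gen{e}\cap e^\perp=\{0\}$.
\item Let $l_1,\dots,l_n,c\in G$, with $n\geq1$, and let $d\geq1$. If $l_{i_1}+\dots+l_{i_d}\leq c$ for all $i_1,\dots,i_d$, then some upper bound~$y$ of the~$l_i$ satisfies $dy\leq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). If $0\leq a\leq ne$, then $e=\sum_{i=0}^ne_i$ and $a=\sum_{i=0}^nie_i$ for some $e_i\geq0$; this follows from Riesz decomposition, by induction on~$n$. Divide each~$i$ by~$m$.

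(2). Write $y=y_1-y_2$ with $y_1,y_2\in(e^\perp)^+$. Then $y_1\leq a+y_2+ne$ for some~$n$, so $y_1\leq a+y_2$ by Riesz decomposition.

(3). The case $d=1$ is trivial. If $d>1$, interpolate~$y_1$ between the~$l_i$ and the elements $c-l_{i_2}-\dots-l_{i_d}$. By induction, the~$l_i$ have an upper bound~$y_2$ with $(d-1)y_2\leq c-y_1$. Interpolate~$y$ between the~$l_i$ and $y_1,y_2$.
\end{proof}

We shall use Gordan's Lemma without further mention: the vectors in $(\ZZ^+)^r$ that satisfy finitely many homogeneous linear equations and non-strict inequalities, with integer coefficients, form a finitely generated monoid.

\section{Basic notions about abelian categories and regular rings}\label{S:Cats}

Our abelian categories are small and $K$-linear, and so our functors are taken $K$-linear. For a partially ordered group~$G$, a \emph{$G$-valued length} on an abelian category~$\cA$ is a map~$\ell$, from the objects of~$\cA$ to~$G^+$, which is additive on short exact sequences. It is \emph{faithful} if only zero objects have length~$0$. In any case, the objects of length~$0$ form a Serre subcategory, and $\ell$ induces a faithful length on the quotient category.

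\begin{lemma}\label{L:Ring}
Let $\ell$ be a length on~$\cA$ with range~$G^+$. Suppose that any two subobjects of equal length, of any object, have a common complement. Then there is a locally unit-regular $K$-algebra~$R$, having each $\End(X)$ as a corner, such that taking the length of the image of an idempotent defines an isomorphism $\rV(R)\cong G^+$.
\end{lemma}

\begin{proof}
Every subobject has a complement. Objects $X$ and~$Y$ of equal length have a common complement in $X\oplus Y$, so they are isomorphic. The kernel and the image of any $f\in\End(X)$ are thus direct summands, while its kernel and cokernel are isomorphic. Hence $fvf=f$ for some automorphism~$v$ of~$X$.

Let $(X_i)$ be a family in which every object occurs countably infinitely often, and let $R=\bigoplus_{i,j}\Hom(X_j,X_i)$, with matrix multiplication. This is a directed union of unit-regular corners. An idempotent matrix over~$R$ is an idempotent endomorphism of an object of~$\cA$, and two of them are equivalent if{f} their images are isomorphic.
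\end{proof}

\section{Linear inequalities: solutions with bounded error}\label{S:Approx}

\begin{definition}
A \emph{system} over~$G$ is a finite family of pairs $(b_j,s_j)\in G\times\ZZ^m$, for $1\leq j\leq r$; the~$s_j$ are its \emph{coefficients}. A \emph{relation} is a vector $n\in(\ZZ^+)^r$ with $\sum_jn_js_j=0$, and its \emph{value} is $\sum_jn_jb_j$. The system is \emph{consistent} if the value of every relation lies in~$G^+$. A vector $z\in G^m$ is a \emph{solution up to~$d$} if $b_j+s_j\cdot z\geq-d$ for all~$j$, and a \emph{solution} if this holds with $d=0$.
\end{definition}

\begin{proposition}\label{P:Approx}
For all $s_1,\dots,s_r\in\ZZ^m$ there is $N\in\ZZ^+$ with the following property. If $G$ is an interpolation group with order-unit~$e$, then every consistent system over~$G$ with coefficients $s_1,\dots,s_r$ has a solution up to~$Ne$.
\end{proposition}

\begin{proof}
All integers $N_i$ below depend only on the coefficients.

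Suppose first that $m=1$. Set $\mu=\max_js_j$. We argue by induction on~$\mu$ and then, for fixed $\mu\geq2$, on the number of indices with $s_j=\mu$.

Let $\mu\leq1$; here there is an exact solution. The inequalities with $s_j=0$ hold by consistency. If no $s_j$ equals~$1$, take for~$z$ a large negative multiple of~$e$. Otherwise, consider the elements $l_i=-b_i$, for $s_i=1$. For each~$j$ with $s_j<0$, consistency and Lemma~\ref{L:Riesz}(3) yield an upper bound~$y_j$ of the~$l_i$ with $b_j+s_jy_j\geq0$. Take~$z$ above all the~$l_i$ and below all the~$y_j$.

Now let $\mu=s_1\geq2$. Choose finitely many generators~$n^k$ of the monoid $\{n\in(\ZZ^+)^r\mid\sum_jn_js_j\leq0\}$, and set
\[
c_k=\sum_jn^k_jb_j\,,\qquad d_k=-\sum_jn^k_js_j\,,\qquad h_k=\lceil d_k/\mu\rceil\,.
\]
Consider the auxiliary system that consists of $(-b_1,-\mu)$ and all the pairs
\[
(c_k+h_kb_1,\ h_k\mu-d_k)\,.
\]
A combination of these pairs, with weights in~$\ZZ^+$, is a sum of pairs $(c_k,-d_k)$ and of an integer multiple of $(b_1,\mu)$. If its second coordinate is~$0$, then that multiple is nonnegative. Hence the auxiliary system is consistent. Its coefficients are smaller than~$\mu$, so it has a solution~$y_0$ up to~$N_1e$.

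By Lemma~\ref{L:Riesz}(1), we can write $N_1e-b_1-\mu y_0=\mu w+r$, with $w\geq0$ and $0\leq r\leq\mu e$. Set $y=y_0+w$. Then
\begin{equation}\label{Eq:y}
-\mu e\leq b_1+\mu y\leq N_1e\,.
\end{equation}
As $h_k\mu-d_k\geq0$ and $y\geq y_0$, we also have $c_k+h_kb_1+(h_k\mu-d_k)y\geq-N_1e$. Together with~\eqref{Eq:y}, this gives~$N_2$ such that
\begin{equation}\label{Eq:ck}
c_k-d_ky\geq-N_2e\quad\text{for all }k\,.
\end{equation}
In the original system, replace $(b_1,\mu)$ by $(N_2e-y,1)$. The value of a relation of the new system is a sum of terms $c_k+d_k(N_2e-y)$. Each of them lies in~$G^+$, by consistency if $d_k=0$ and by~\eqref{Eq:ck} otherwise. By induction, the new system has a solution~$z$ up to~$N_3e$. Then $z\geq y-(N_2+N_3)e$, so~\eqref{Eq:y} gives $b_1+\mu z\geq-\mu(1+N_2+N_3)e$. This settles the case $m=1$.

The case $m=0$ is trivial. For $m\geq2$, write $s_j=(s'_j,s''_j)\in\ZZ\times\ZZ^{m-1}$ and choose finitely many nonzero generators~$n^k$ of the monoid of relations among the~$s''_j$. The pairs $\sum_jn^k_j(b_j,s'_j)$ form a consistent system in one unknown. If $z_1$ solves it up to~$N_4e$, then the pairs $(b_j+s'_jz_1+N_4e,s''_j)$ form a consistent system in $m-1$ unknowns. We conclude by induction on~$m$.
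\end{proof}

\begin{corollary}\label{C:Approx}
The conclusion of Proposition~\textup{\ref{P:Approx}} holds, with the same~$N$, for every $e\in G^+$ such that all the constant terms~$b_j$ are $\geq0$ modulo~$\gen{e}$.
\end{corollary}

\begin{proof}
Choose $C\in\ZZ^+$ with $b_j+Ce\geq0$ for all~$j$. For each member~$n$ of a finite generating set of relations, $\sum_jn_jCe\leq\sum_jn_j(b_j+Ce)$. By Riesz decomposition, the left hand side is a sum of elements of~$\gen{e}^+$, consisting of $n_j$ elements below $b_j+Ce$ for each~$j$. By interpolation, the finitely many elements attached in this way to~$j$ have an upper bound $y_j\in\gen{e}^+$ with $y_j\leq b_j+Ce$. Apply Proposition~\ref{P:Approx} to the consistent system $(y_j-Ce,s_j)$ over~$\gen{e}$.
\end{proof}

\section{Exact solutions: a local-global criterion}\label{S:Exact}

Let $(a_j,t_j)_{j\leq r}$ be a consistent system over an interpolation group~$G$, with coefficients in a free abelian group~$\Lambda$ of finite rank. We view the unknown as a homomorphism $x\colon\Lambda\to G$, we write $h_j(x)=a_j+x(t_j)$, and we denote by $p(n)$ the value of a relation~$n$.

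For an ideal~$I$, an index~$j$ is \emph{$I$-tight} if $n_j>0$ for some relation~$n$ with $p(n)\in I$. Denote by~$\Lambda_I$ the subgroup generated by the~$t_j$, for $I$-tight~$j$. By adding relations, we get a single relation with value in~$I$ whose support is the set of all $I$-tight indices. This has three consequences:
\begin{itemize}
\item the $I$-tight $t_j$ generate $\Lambda_I$ as a monoid;
\item every relation supported by the $I$-tight indices has its value in~$I$;
\item every linear dependency, over~$\ZZ$, among the $I$-tight~$t_j$ is a difference of two such relations.
\end{itemize}

\begin{lemma}\label{L:Exact}
Suppose that the following holds for every ideal~$I$ of~$G$.
\begin{enumerate}
\item The group $\Lambda/\Lambda_I$ is torsion-free.
\item For every positive homomorphism $f\colon I\to\ZZ$ there are $\varphi_j\in\ZZ^+$, for $I$-tight~$j$, such that $\sum_jn_j\varphi_j=f(p(n))$ for every relation~$n$ with $p(n)\in I$.
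\end{enumerate}
Then the system has a solution.
\end{lemma}

\begin{proof}
Suppose not. As the system is finite, there is an ideal which is maximal among those modulo which there is no solution. The assumptions pass to quotients. We may thus assume that $G\neq\{0\}$ and that there is a solution modulo every nonzero ideal. Choose generators $n^1,\dots,n^s$ of the monoid of relations and set $p_k=p(n^k)$.

\smallskip
\emph{Step 1: small elements in good position.}
Let $W$ be the set of all $w\in(\ZZ^+\cup\{\infty\})^s$ such that for every $N\in\ZZ^+$ there is $e>0$ with
\begin{equation}\label{Eq:type}
\min(w_k,N)\,e\leq p_k\quad\text{for all }k\,.
\end{equation}
This set contains~$0$ and is closed under suprema of chains, so it has a maximal element~$w$. Set $\sigma=\{k\mid w_k<\infty\}$. From now on, $N$ exceeds all the finite~$w_k$, and it is so large that no $e>0$ satisfies~\eqref{Eq:type} once any one of the finite~$w_k$ has been increased by~$1$. Choose $e=e_N>0$ satisfying~\eqref{Eq:type}. Then
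\begin{equation}\label{Eq:perp}
p_k-w_ke\in e^\perp\quad\text{for all }k\in\sigma\,,
\end{equation}
because an element $e'>0$ below both $e$ and $p_k-w_ke$ would contradict the choice of~$N$.

Let $I$ be the ideal generated by the~$p_k$, for $k\in\sigma$. It is contained in $\gen{e}\oplus e^\perp$. The projection $\pi\colon\gen{e}\oplus e^\perp\to\gen{e}$ is positive, and $\pi(p_k)=w_ke$ for $k\in\sigma$. If $p_l\leq C\sum_{k\in\sigma}p_k$ and $l\notin\sigma$, then $Ne\leq C\sum_{k\in\sigma}w_ke$ for all large~$N$, which is absurd. So $p_l\in I$ if{f} $l\in\sigma$, and the relations with value in~$I$ are the sums of vectors~$n^k$ with $k\in\sigma$. In the rest of the proof, ``tight'' means $I$-tight.

\smallskip
\emph{Step 2: there are $\varphi_j\in\ZZ^+$, for tight~$j$, with $\sum_jn^k_j\varphi_j=w_k$ for all $k\in\sigma$.}
If all the finite~$w_k$ vanish, take $\varphi_j=0$. Otherwise, the choice of~$N$ shows that no $e'>0$ satisfies $2e'\leq e$. Thus $e-a\in a^\perp$ whenever $0\leq a\leq e$. Let $M$ be a maximal proper ideal of~$\gen{e}$. If $0\leq a\leq e$ and $a\notin M$, then $e-a\in M+\gen{a}$, so $e-a\in M$ by Lemma~\ref{L:Riesz}(2). It follows that $\gen{e}/M\cong\ZZ$, with $e$ corresponding to~$1$. Composing with~$\pi$, we get a positive homomorphism $f\colon I\to\ZZ$ with $f(p_k)=w_k$ for $k\in\sigma$. Apply~(2). We fix these integers~$\varphi_j$; their defining property does not involve~$N$.

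\smallskip
\emph{Step 3: the final choice of~$N$.}
By~(1), the group $\Lambda/\Lambda_I$ is free. For non-tight~$j$, let $s_j$ be the image of~$t_j$ in it, and let $N_0$ be the integer attached to those~$s_j$ by Proposition~\ref{P:Approx}. Fix a finite set~$\Sigma$ of nonzero generators of the monoid of relations among the~$s_j$. For each $n\in\Sigma$, fix $n'\in(\ZZ^+)^r$, supported by the tight indices, such that $n+n'$ is a relation of the original system. Now take~$N$ so large that, in addition,
\[
N\geq N_0\sum_jn_j+\sum_jn'_j\varphi_j\quad\text{for all }n\in\Sigma\,.
\]
Let $e=e_N$ and let $x_0$ be a solution modulo~$\gen{e}$.

\smallskip
\emph{Step 4: the tight inequalities.}
If $j$ is tight, then $0\leq h_j(x_0)\leq p_k$ modulo~$\gen{e}$ for some $k\in\sigma$, so $h_j(x_0)\in\gen{e}\oplus e^\perp$. For each $k\in\sigma$,
\[
\sum_jn^k_j\bigl(\varphi_je-\pi(h_j(x_0))\bigr)=w_ke-\pi(p_k)=0\,.
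\]
Hence $t_j\mapsto\varphi_je-\pi(h_j(x_0))$ defines a homomorphism $\Lambda_I\to\gen{e}$. By~(1) it extends to a homomorphism $\xi\colon\Lambda\to\gen{e}$. Then $x_1=x_0+\xi$ is again a solution modulo~$\gen{e}$, and for tight~$j$,
\[
h_j(x_1)=\varphi_je+y_j\quad\text{with }y_j\in e^\perp\,.
\]
Lemma~\ref{L:Riesz}(2), applied to~$-y_j$, gives $y_j\geq0$. So $h_j(x_1)\geq0$ for all tight~$j$.

\smallskip
\emph{Step 5: the other inequalities.}
Let $n\in\Sigma$, and set $p=p(n+n')$ and $y=\sum_jn'_jy_j$. The relation $n+n'$ involves a non-tight index, so its expression in the generators involves some~$n^k$ with $k\notin\sigma$. Thus $p\geq Ne$. Furthermore,
\[
\sum_jn_jh_j(x_1)=p-y-\sum_jn'_j\varphi_je\,,
\]
and the left hand side is $\geq0$ modulo~$\gen{e}$. Therefore $y\leq p-Ne$ modulo~$\gen{e}$, and so $y\leq p-Ne$ by Lemma~\ref{L:Riesz}(2). It follows that $\sum_jn_jh_j(x_1)\geq N_0\sum_jn_je$.

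This shows that the pairs $(h_j(x_1)-N_0e,s_j)$, for non-tight~$j$, form a consistent system. By Corollary~\ref{C:Approx}, there is a homomorphism $z\colon\Lambda\to G$, vanishing on~$\Lambda_I$, such that $h_j(x_1)+z(t_j)\geq0$ for all non-tight~$j$. Then $x_1+z$ is a solution, a contradiction.
\end{proof}

Let $H$ be a preordered abelian group that contains~$G$ as a subgroup, with $G^+\subseteq H^+$. For an ideal~$I$ of~$G$, we consider the subgroup
\[
\wt{I}=\{h\in H\mid -c\leq h\leq c\text{ for some }c\in I^+\}\,.
\]

\begin{theorem}\label{T:Criterion}
Let $G$ be an interpolation group, and suppose that
\begin{itemize}
\item[(L1)] $H^+\cap G=G^+$;
\item[(L2)] $H/(G+\wt{I})$ is torsion-free for every ideal~$I$ of~$G$;
\item[(L3)] for every ideal~$I$ of~$G$, every positive homomorphism $I\to\ZZ$ extends to a positive homomorphism $\wt{I}\to\ZZ$.
\end{itemize}
Then for all $h_1,\dots,h_r\in H^+$, the identity of~$G$ extends to a group homomorphism $G+\sum_j\ZZ h_j\to G$ that sends each~$h_j$ into~$G^+$.
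\end{theorem}

\begin{proof}
We may factor out $H^+\cap(-H^+)$, which meets~$G$ trivially by~(L1). Then $H/G$ is torsion-free by~(L2), so $G+\sum_j\ZZ h_j=G\oplus\Lambda$ with $\Lambda$ free of finite rank. Write $h_j=a_j+t_j$ accordingly. We must solve the system $(a_j,t_j)$. It is consistent by~(L1). It satisfies condition~(2) of Lemma~\ref{L:Exact} by~(L3), because $h_j\in\wt{I}$ for $I$-tight~$j$. Both facts remain true if we add to our list finitely many elements of $H^+\cap(G\oplus\Lambda)$. It suffices to do this so as to achieve condition~(1).

For an ideal~$I$, let $\Lambda'_I$ consist of the elements of~$\Lambda$ with a nonzero multiple in~$\Lambda_I$, computed from the original list. Fix a finite generating set of relations, and let $\mathcal{J}$ be the finite set of ideals generated by subsets of their values. Each $J\in\mathcal{J}$ has an order-unit~$u_J$, and each ideal~$I$ contains some $J\in\mathcal{J}$ with the same tight indices.

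Let $J\in\mathcal{J}$ and let $t$ run through a finite generating set of~$\Lambda'_J$. A nonzero multiple of~$t$ lies in $G+\wt{J}$. By~(L2), there are $a\in G$ and $c\in J^+$ such that both elements $h=c\pm(a+t)$ lie in~$H^+$. We add them to the list. For a suitable integer $M>0$, the same for all the new elements, we can write
\begin{equation}\label{Eq:Mh}
Mh=\sum_jm_jh_j+d_h\,,
\end{equation}
where $m_j\in\ZZ^+$, the sum is over $J$-tight indices, and $d_h\in G\cap\wt{J}=J$. By enlarging~$c$ we may assume that $d_h\geq u_J$.

For every ideal~$I$, the new group~$\Lambda_I$ contains~$\Lambda'_I$. Conversely, take a relation of the new system with value in~$I$, multiply it by~$M$, and substitute~\eqref{Eq:Mh}. We obtain an old relation whose value, added to the~$d_h$ involved, lies in~$I$. As all these terms are in~$G^+$, the old indices involved are $I$-tight, and each ideal~$J$ involved is contained in~$I$. So the new~$\Lambda_I$ equals~$\Lambda'_I$, and (1) holds.
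\end{proof}

\section{Formal suprema and a fixed point}\label{S:Sup}

In this section and the next, we fix a partially ordered directed group~$G$, an abelian category~$\cA$ with a $G$-valued length~$\ell$, an object~$T$ of~$\cA$, and an element $s\in G$.

Let $\cC$ be the category of all triples $X=(D,V,f)$, where $D$ is an object of~$\cA$, $V=V_X$ is a finite-dimensional $K$-vector space, and $f\colon D\to T\otimes_KV$ is a morphism. A morphism of triples is a pair of maps making the evident square commute. This category is abelian, with kernels and cokernels computed componentwise. The function
\[
\chi(X)=\ell(D)-(\dim V)\,s
\]
is additive on short exact sequences.

We call $X$ \emph{plain} if $V_X=0$; then $\chi(X)\geq0$. The \emph{saturation} of a subobject $X'\subseteq X$ is the subobject with components $f^{-1}(T\otimes V_{X'})$ and~$V_{X'}$. It is the largest subobject with the same vector space as~$X'$, and it is an extension of a plain object by~$X'$.

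As a guide, if $\Gamma$ were a generic subobject of~$T$ with $\ell(T/\Gamma)=s$, we would expect the length of $f^{-1}(\Gamma\otimes V)$ to be the supremum of the $\chi(X')$, for $X'\subseteq X$. We now adjoin a symbol~$[X]$ for this supremum.

\begin{definition}\label{D:H}
Let $L$ be the Grothendieck group of~$\cC$ with respect to direct sums, and set $H=G\oplus L$. The following elements of~$H$ are called \emph{basic}, where $0\to Z\to Y\to X\to0$ is any exact sequence in~$\cC$:
\begin{itemize}
\item[(B1)] $[Z\oplus X]-[Y]$;
\item[(B2)] $[Y]-[Z]$;
\item[(B3)] $-\chi(Z)+[Y]-[X]$;
\item[(B4)] $c+[0]-[Y]$, for any $c\in G$ such that $\chi(Y')\leq c$ for all $Y'\subseteq Y$.
\end{itemize}
We let $H^+$ consist of all finite sums of basic elements.
\end{definition}

Observe that $G^+\subseteq H^+$ by (B4), and that $[Y]\geq0$ by~(B2). So $H^+$ generates~$H$.

Each basic element is given in the form $g+[B]-[A]$. It comes with an order-preserving map~$\lambda$, from subobjects of~$A$ to subobjects of~$B$, such that
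\begin{equation}\label{Eq:lambda}
\chi(A')\leq\chi(\lambda A')+g\quad\text{for all }A'\subseteq A\,.
\end{equation}
In case (B1), $\lambda Y'$ is the direct sum of $Y'\cap Z$ and the image of~$Y'$ in~$X$. In case (B2), $\lambda Z'=Z'$. In case (B3), $\lambda X'$ is the inverse image of~$X'$. In case (B4), $\lambda Y'=0$.

Suppose now that a sum of basic elements belongs to~$G$, say
\begin{equation}\label{Eq:cycle}
g=\sum_{i=1}^r\bigl(g_i+[B_i]-[A_i]\bigr)\in G\,,
\end{equation}
with associated maps~$\lambda_i$. Then $g=\sum_ig_i$. After adding a term $[W]-[W]$ of type~(B2), we may identify $A=\bigoplus_iA_i$ with $\bigoplus_iB_i$. For a subobject $A'\subseteq A$, denote by~$A'_i$ the projection to~$A_i$ of $A'\cap(A_1\oplus\dots\oplus A_i)$. The~$A'_i$ are the factors of a filtration of~$A'$, and they increase with~$A'$.

\begin{lemma}\label{L:Fix}
There are a subobject $F\subseteq A$ containing $\bigoplus_i\lambda_iF_i$, with plain quotient, and $k\in\ZZ^+$, such that every subobject of $A/F$ satisfies $\chi\leq kg$. Furthermore,
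\begin{equation}\label{Eq:g}
g=\chi\Bigl(F\Big/\bigoplus_i\lambda_iF_i\Bigr)+\sum_i\bigl(g_i+\chi(\lambda_iF_i)-\chi(F_i)\bigr)\,,
\end{equation}
where every term on the right hand side lies in~$G^+$. In particular, $H$ satisfies~\textup{(L1)}.
\end{lemma}

\begin{proof}
Let $\lambda A'$ be the saturation of $\bigoplus_i\lambda_iA'_i$. This is an order-preserving self-map on the subobjects of~$A$, and it satisfies~\eqref{Eq:lambda}. The sequence $A\supseteq\lambda A\supseteq\lambda^2A\supseteq\cdots$ consists of saturated subobjects, so $F=\lambda^kA$ is a fixed point for $k=\dim V_A$. If $F\subseteq A'\subseteq A$, then $\lambda^kA'=F$, whence $\chi(A')\leq\chi(F)+kg$. Equation~\eqref{Eq:g} follows from $\chi(F)=\sum_i\chi(F_i)$, and the signs from~\eqref{Eq:lambda}.
\end{proof}

\section{Cores}\label{S:Cores}

Fix an ideal~$I$ of~$G$. We call a basic element \emph{tight} if it occurs in a sum~\eqref{Eq:cycle} with $g\in I$. The positive elements of~$\wt{I}$ are the sums of tight basic elements, and they generate~$\wt{I}$. We shall see that tightness forces the exact sequences in Lemma~\ref{L:Fix} to split, once some trivial parts have been removed.

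Let $\cN$ be the Serre subcategory of all plain objects with length in~$I$, and set $\oC=\cC/\cN$. Then $\chi$ induces an additive function~$\ochi$ on~$\oC$, with values in~$G/I$, and $X\mapsto V_X$ remains an exact functor on~$\oC$. We define two classes of objects of~$\cC$:
\begin{align*}
\cT&=\{X\mid\text{for some }c\in I,\ \chi(X'')\geq c\text{ for all quotients }X''\text{ of }X\}\,,\\
\cF&=\{X\mid\text{for some }c\in I,\ \chi(X')\leq c\text{ for all subobjects }X'\text{ of }X\}\,.
\end{align*}
The following facts are immediate from the additivity of~$\chi$.
\begin{itemize}
\item[(a)] $\cT$ contains all plain objects and is closed under quotients and extensions. $\cF$ contains~$\cN$ and is closed under subobjects and extensions.
\item[(b)] Let $0\to Z\to Y\to X\to0$ be exact. If $Y\in\cT$ and $\ochi(X)=0$, then $Z\in\cT$. If $Y\in\cF$ and $\ochi(Z)=0$, then $X\in\cF$.
\item[(c)] $\ochi\geq0$ on~$\cT$ and $\ochi\leq0$ on~$\cF$. If $\ochi(X)=0$, then $X\in\cT$ if{f} $X\in\cF$.
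\end{itemize}
By (a) and~(b), both classes are invariant under isomorphism in~$\oC$. Short exact sequences of~$\oC$ lift to~$\cC$ up to isomorphism, so (a)--(c) hold in~$\oC$ as well. We work in~$\oC$ until the end of Lemma~\ref{L:Rigid}. There, by~(c), every plain object in~$\cF$ is zero.

Every object~$X$ has a largest subobject~$\ft X$ in~$\cT$, because such subobjects are closed under finite sums and saturation. It also has a smallest subobject~$\fr X$ with $X/\fr X\in\cF$, because such subobjects are saturated and closed under finite intersections. Both are additive subfunctors of the identity. We set
\[
\fq X=X/\ft X\quad\text{and}\quad\fc X=\fr(\fq X)\,,
\]
and we call $\fc X$ the \emph{core} of~$X$.

We say that $J$ is \emph{reduced} if $\ft J=0$; for example, $\fq X$ and~$\fc X$ are reduced. If $J$ is reduced, then $\Hom(X,J)=\Hom(\fq X,J)$. This space embeds into $\Hom_K(V_X,V_J)$, since $J$ has no nonzero plain subobject, so it is finite-dimensional. In particular, the Krull-Schmidt Theorem holds for reduced objects.

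\begin{lemma}\label{L:Core}
Let $X$ be an object.
\begin{enumerate}
\item The projection $X\to\fq X$ maps $\fr X$ onto~$\fc X$, with kernel $\ft(\fr X)$.
\item $\ochi(X/\fr X)=\ochi(\fq X/\fc X)$.
\item If $X/X'\in\cF$, then $\fr X'=\fr X$ and $\fc X'\cong\fc X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The object $(\fr X+\ft X)/\fr X\cong\ft X/(\fr X\cap\ft X)$ lies in $\cT\cap\cF$, so $\ochi$ vanishes on it. By~(b), we get $X/(\fr X+\ft X)\in\cF$ and $\fr X\cap\ft X\in\cT$. The former shows that the image of~$\fr X$ contains~$\fc X$, and so equals it by functoriality. The latter shows that $\fr X\cap\ft X=\ft(\fr X)$. This proves (1) and~(2). Statement~(3) follows from~(a) and~(1).
\end{proof}

The next proof detects splitting by counting homomorphisms. This device is familiar from representation theory; compare Bongartz~\cite{Bong}.

\begin{lemma}\label{L:Rigid}
Suppose that $g\in I$ in~\eqref{Eq:cycle}. Then, for each~$i$,
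\[
\fc A_i\cong\fc B_i\,,\qquad\ochi(\fr A_i)=\ochi(\fr B_i)+g_i\ \text{ in }G/I\,,\qquad\lambda_i(\fr A_i)\supseteq\fr B_i\,.
\]
\end{lemma}

\begin{proof}
Take~$F$ as in Lemma~\ref{L:Fix}, and set $E_i=\lambda_iF_i$. Every term of~\eqref{Eq:g} lies in~$I$. Hence, in~$\oC$,
\begin{equation}\label{Eq:tight}
F=\bigoplus_iE_i\quad\text{and}\quad\ochi(F_i)=\ochi(E_i)+g_i\,.
\end{equation}
By Lemma~\ref{L:Fix}, $A/F\in\cF$, so $B_i/E_i\in\cF$. If $F_i\subseteq A'\subseteq A_i$ in~$\cC$, then \eqref{Eq:lambda} and~\eqref{Eq:g} give $\chi(A'/F_i)\leq\chi(\lambda_iA'/E_i)+g$. So $A_i/F_i\in\cF$ as well.

Let $J$ be reduced and set $d(X)=\dim\Hom(X,J)$. This function is subadditive on short exact sequences. We claim that $d(F_i)\leq d(E_i)$. In case~(B1) this is subadditivity. In case~(B2), $F_i=E_i$, and in case~(B3), $F_i$ is a quotient of~$E_i$. In case~(B4), every quotient of~$F_i$ satisfies $\chi\geq\chi(F_i)-g_i$, and the right hand side lies in~$I$; so $F_i\in\cT$ and $d(F_i)=0$. On the other hand,
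\[
\sum_id(E_i)=d(F)\leq\sum_id(F_i)\,.
\]
Therefore $d(F_i)=d(E_i)$ for all~$i$ and all reduced~$J$.

It follows that $\fq F_i\cong\fq E_i$. This is trivial in cases (B2) and~(B4). In case~(B3), the map $\fq E_i\to\fq F_i$ induces bijections on all $\Hom(-,J)$, so it is an isomorphism by Yoneda's Lemma. In case~(B1), we have an exact sequence
\[
0\to Z\to Y\to X\to0\,,\quad\text{where }Y=F_i\text{ and }Z\oplus X=E_i\,,
\]
which stays exact under all $\Hom(-,J)$. Taking $J=\fq Z$, we get a retraction $\fq Y\to\fq Z$. Together with the natural map $\fq Y\to\fq X$, it defines a map $\fq Y\to\fq Z\oplus\fq X$, which is an isomorphism, again by Yoneda's Lemma.

The first two assertions now follow from~\eqref{Eq:tight} and Lemma~\ref{L:Core}(2,3). For the third one, we must prove that $E_i/\lambda_i(\fr F_i)\in\cF$. This object is isomorphic to $F_i/\fr F_i$ in cases (B2) and~(B3), and it is zero in case~(B4). In case~(B1), denote by~$X'$ the image of~$\fr Y$ in~$X$. Our object is the direct sum of $X/X'$ and $Z/(Z\cap\fr Y)$, and the latter embeds into $Y/\fr Y\in\cF$. So it remains to prove that $\fr X/X'\in\cF$. The map $\fq Y\to\fq X$ splits, so $\fc Y\to\fc X$ is onto. By Lemma~\ref{L:Core}(1), $\fr X/X'$ is thus a quotient of $\ft(\fr X)$, so it lies in~$\cT$. Furthermore, by the second assertion,
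\[
\ochi(\fr Z)+\ochi(\fr X)=\ochi(\fr Y)=\ochi(Z\cap\fr Y)+\ochi(X')\leq\ochi(\fr Z)+\ochi(X')\,,
\]
where the inequality holds because $(Z\cap\fr Y)/\fr Z\in\cF$. Hence $\ochi(\fr X/X')=0$, and we conclude by~(c).
\end{proof}

\begin{proposition}\label{P:L23}
The extension $G\subseteq H$ satisfies \textup{(L2)} and~\textup{(L3)}.
\end{proposition}

\begin{proof}
(L2). Let $C$ be the Grothendieck group, with respect to direct sums, of the reduced objects of~$\oC$. It is free abelian. By Lemma~\ref{L:Rigid}, the rule $[X]\mapsto[\fc X]$ defines a homomorphism $H/(G+\wt{I})\to C$. We show that it has a left inverse.

Let $0\to Z\to Y\to X\to0$ be exact in~$\cC$. If $X\in\cF$, then (B2), (B1), and~(B4) give, for some $c\in I^+$,
\[
0\leq[Y]-[Z]\leq[X]\leq c\,.
\]
If $Z\in\cT$, then (B3), (B1), and~(B4) give, for some $c\in I^+$,
\[
0\leq[Y]-\chi(Z)-[X]\leq[Z]-\chi(Z)\leq c\,.
\]
So, modulo $G+\wt{I}$, we have $[Y]\equiv[Z]$ in the first case and $[Y]\equiv[X]$ in the second. As $\cN\subseteq\cT\cap\cF$, the class of~$[X]$ modulo $G+\wt{I}$ depends only on the isomorphism type of~$X$ in~$\oC$; and it equals the class of~$[\fc X]$. Hence $[J]\mapsto[J]$ is the required left inverse.

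(L3). Let $f\colon I\to\ZZ$ be positive. Order $G/\ker f$ by declaring positive the classes of those $c\in I$ with $f(c)\geq0$. If a subobject $X'\subseteq X$ contains~$\fr X$ in~$\oC$, then $\ochi(X')\leq\ochi(\fr X)$. Call a subobject~$X'$ in~$\cC$ \emph{admissible} if it contains~$\fr X$ in~$\oC$ and equality holds.

Let $X_0$ be a lift of~$\fr X$ to~$\cC$, and let $c\in I$ witness that $X/X_0\in\cF$. For admissible~$X'$, the object $(X'+X_0)/X'$ is plain, so
\[
\chi(X')\leq\chi(X'+X_0)\leq\chi(X_0)+c\,.
\]
The integers $f(\chi(X')-\chi(X_0))$ are thus bounded above. So the classes of the~$\chi(X')$, for admissible~$X'$, have a largest element $\nu(X)\in G/\ker f$.

A direct sum of admissible subobjects is admissible. Conversely, let $W\subseteq X\oplus Y$ be admissible. Then $W\cap X$ contains~$\fr X$, the projection of~$W$ to~$Y$ contains~$\fr Y$, and the values of~$\chi$ on these two subobjects add up to~$\chi(W)$. Hence both are admissible. Therefore $\nu$ is additive on direct sums, and it extends the projection $G\to G/\ker f$ to a homomorphism $\nu\colon H\to G/\ker f$.

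Let $h=g_i+[B_i]-[A_i]$ be a tight basic element and let $A'\subseteq A_i$ be admissible. By Lemma~\ref{L:Rigid} and~\eqref{Eq:lambda}, the subobject $\lambda_iA'$ contains~$\fr B_i$ and satisfies $\ochi(\lambda_iA')\geq\ochi(\fr B_i)$. So it is admissible, and $g_i+\chi(\lambda_iA')-\chi(A')\in I^+$. Hence $\nu(h)\geq0$. This shows that $\nu$ maps $\wt{I}$ into $I/\ker f$, and that its composite with~$f$ is a positive extension of~$f$.
\end{proof}

\section{Adjoining a common complement}\label{S:Compl}

Elementary extensions are taken in the language $(+,0,\leq)$. The axioms of interpolation groups are first-order, so they pass to such extensions.

\begin{proposition}\label{P:Step}
Let $G$ be an interpolation group, let $\ell$ be a $G$-valued length on~$\cA$, and let $S_1,S_2\subseteq T$ be subobjects of equal length. Then there are an elementary extension~$G'$ of~$G$, an abelian category~$\cA'$ with a faithful $G'$-valued length, and a length-preserving exact functor $\Phi\colon\cA\to\cA'$, such that $\Phi S_1$ and~$\Phi S_2$ have a common complement in~$\Phi T$. If an infinite cardinal bounds the sizes of $K$, $G$, and~$\cA$, then it can be made to bound those of $G'$ and~$\cA'$.
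\end{proposition}

\begin{proof}
Define $\cC$, $\chi$, and~$H$ as in Section~\ref{S:Sup}, with $s=\ell(S_1)=\ell(S_2)$. By Lemma~\ref{L:Fix} and Proposition~\ref{P:L23}, Theorem~\ref{T:Criterion} applies. Add to the elementary diagram of~$G$ a constant for each element of~$H$, with axioms stating that these constants define a positive homomorphism which is the identity on~$G$. As $H^+$ generates~$H$, every finite part of this theory can be satisfied in~$G$. By the Compactness Theorem, there are an elementary extension~$G'$ of~$G$, of the required size, and a positive homomorphism $\nu\colon H\to G'$ extending the inclusion. By (B3) and~(B4),
\begin{equation}\label{Eq:max}
\nu[X]=\chi(X)\quad\text{whenever }\chi(X')\leq\chi(X)\text{ for all }X'\subseteq X\,.
\end{equation}

Let $\cB$ be a skeleton of the category of finitely presented contravariant additive functors on~$\cC$. It is abelian, the Yoneda embedding $X\mapsto X^\sharp$ is left exact, and every object~$F$ has a projective resolution
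\[
0\to Z^\sharp\to Y^\sharp\to X^\sharp\to F\to0\,,
\]
where $0\to Z\to Y\to X$ is exact in~$\cC$ (Auslander~\cite{Aus}). By Schanuel's Lemma and the Horseshoe Lemma,
\[
\ell'(F)=\nu[X]-\nu[Y]+\nu[Z]
\]
is well defined and additive. It lies in the positive cone of~$G'$, by (B1) for $Z\subseteq Y$ and (B2) for $Y/Z\subseteq X$. Let $\cA'$ be the quotient of~$\cB$ by the objects of length~$0$, and let $\Phi D$ be the image of $(D,0,0)^\sharp$. The functor~$\Phi$ is left exact, and it preserves lengths by~\eqref{Eq:max}. As $\ell'$ is faithful on~$\cA'$, it follows that $\Phi$ is exact.

Let $P=(T,K,\mathrm{id})$, and let $P_i=(S_i,K,\text{inclusion})$. Every nonzero subobject of these has vector space~$K$, while $\chi(P)=\ell(T)-s\geq0$ and $\chi(P_i)=0$. So \eqref{Eq:max} applies to them. The identity of~$T$ and the opposite of the inclusion of~$S_i$ define an exact sequence
\[
0\to P_i\to P\oplus(S_i,0,0)\to(T,0,0)\,.
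\]
Hence the induced map $P^\sharp\oplus\Phi S_i\to\Phi T$ has a kernel of length~$0$, and so a cokernel of length $\ell(T)-\chi(P)-s=0$. It is therefore an isomorphism in~$\cA'$. The image of~$P^\sharp$ in~$\Phi T$ does not depend on~$i$, and it is the desired complement.
\end{proof}

\section{Back to rings}\label{S:Rings}

The Main Theorem is the case $R_0=\{0\}$ of the following.

\begin{theorem}\label{T:Main}
Let $G$ be an interpolation group, let $R_0$ be a unital regular $K$-algebra, and let $\varphi\colon\rV(R_0)\to G^+$ be a monoid homomorphism. Then there are an elementary extension~$G^*$ of~$G$, a locally unit-regular $K$-algebra~$R$, an isomorphism $\rV(R)\cong(G^*)^+$, and a homomorphism $R_0\to R$ of $K$-algebras that induces~$\varphi$. Both $G^*$ and~$R$ can be taken of cardinality at most $\aleph_0+\card K+\card G+\card R_0$.
\end{theorem}

\begin{proof}
The category~$\cA_0$ of finitely generated projective right $R_0$-modules is abelian, and all its exact sequences split (cf. \cite[Theorem~1.11]{Gvnrr}). So $\varphi$ is a length on it, with values in $G_0=G$.

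Suppose that $\cA_n$ is given, with a $G_n$-valued length~$\ell$. Embed it into its product with the category of finite-dimensional vector spaces graded by the set~$G_n^+$, and give the object $(X,(W_g)_g)$ the length $\ell(X)+\sum_g(\dim W_g)g$. Now every element of~$G_n^+$ is a length. Well-order all the triples $(T,S_1,S_2)$ of this category with $\ell(S_1)=\ell(S_2)$, and apply Proposition~\ref{P:Step} to their successive images. At limit stages, take the union of the elementary chain of groups and the direct limit of the categories. A direct limit of abelian categories along exact functors is abelian, the limiting functors are exact, and the lengths pass to the limit. Denote the outcome by $\cA_{n+1}$ and~$G_{n+1}$.

Let $G^*=\bigcup_nG_n$ and $\cA^*=\varinjlim_n\cA_n$. Each triple of~$\cA^*$ comes from some~$\cA_n$, so Lemma~\ref{L:Ring} applies, and it yields~$R$. The functor $\cA_0\to\cA^*$ sends the module~$R_0$ to an object~$E$. As it preserves lengths, the resulting homomorphism $R_0\to\End(E)\subseteq R$ induces~$\varphi$. The cardinality bound is preserved at each step.
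\end{proof}

\begin{corollary}\label{C:Theory}
A first-order sentence about commutative monoids holds in $\rV(R)$ for every locally unit-regular $K$-algebra~$R$ if{f} it holds in every cancellative conical refinement monoid.
\end{corollary}

The monoid of a unital exchange ring of stable rank~$1$ is a cancellative conical refinement monoid, and unital C*-algebras of real rank~$0$ are exchange rings (cf.~\cite{AGOP}). So the separation, in~\cite{WLift}, of exchange rings of stable rank~$1$ from regular rings has no first-order counterpart:

\begin{corollary}\label{C:Exch}
Let $A$ be a unital exchange ring of stable rank~$1$, for example a unital C*-algebra of real rank~$0$ and stable rank~$1$. Then $\rV(A)$ embeds elementarily into the monoid of a locally unit-regular ring.
\end{corollary}

Being an order-unit is not a first-order property. For this reason, the unital version of our result involves bounded quantifiers.

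\begin{corollary}\label{C:Unital}
Let $(G,u)$ be an interpolation group with order-unit. Then there are a unit-regular $K$-algebra~$S$ and an embedding $(G,u)\to(\rK_0(S),[S])$ of ordered groups that preserves and reflects every first-order formula whose quantifiers range over intervals $[-nu,nu]$, with $n\in\ZZ^+$.
\end{corollary}

\begin{proof}
In the proof of Theorem~\ref{T:Main}, let $E$ be an object of~$\cA^*$ of length~$u$ and set $S=\End(E)$. The finitely generated projective $S$-modules correspond to the direct summands of the powers of~$E$. So $\rK_0(S)$ is the ideal of~$G^*$ generated by~$u$, and it has the same intervals $[-nu,nu]$ as~$G^*$.
\end{proof}

Finally, we remove the elementary extension for sufficiently saturated groups. A structure is \emph{resplendent} if every existential second-order sentence that holds in one of its elementary extensions holds in the structure itself. In a finite language, all saturated structures and all countable recursively saturated structures are resplendent (Barwise and Schlipf~\cite{BS}; see also \cite[Chapter~9]{Poizat}).

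\begin{corollary}\label{C:Sat}
The positive cone of every resplendent interpolation group~$G$ is isomorphic to $\rV(R)$ for some locally unit-regular ring~$R$.
\end{corollary}

\begin{proof}
We may assume that $G\neq\{0\}$, so $G$ is infinite. Consider the following existential second-order statement. Some subset of the universe carries a regular ring structure~$R$, with a map~$d$ from its idempotents to the positive cone, such that
\begin{itemize}
\item $d$ is additive on orthogonal idempotents;
\item $d(a)=d(b)$ if{f} $a$ and~$b$ are equivalent;
\item for every idempotent~$a$ and every $g\geq0$, some idempotent~$b$ orthogonal to~$a$ satisfies $d(b)=g$.
\end{itemize}
By the proof of Theorem~\ref{T:Main}, with $K$ finite and $R_0=\{0\}$, this holds in an elementary extension of~$G$. Hence it holds in~$G$. Over a regular ring, every idempotent matrix is equivalent to a diagonal one \cite[Proposition~2.6]{Gvnrr}, and thus, by the conditions above, to an idempotent of~$R$. So $d$ induces an isomorphism $\rV(R)\cong G^+$. As this monoid is cancellative, the corners of~$R$ are unit-regular \cite[Theorem~4.5]{Gvnrr}.
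\end{proof}

\section{Open problems}\label{S:Pbs}

The elementary extension enters at a single point, in Proposition~\ref{P:Step}, where infinitely many inequalities have to be solved at once. We cannot expect to solve them all in~$G$, because $\nu[X]$ would then be an actual supremum. So a positive answer to our first problem would require weakening~(B4).

\begin{problem}
Is every countable interpolation group with order-unit the $\rK_0$-group of a unit-regular ring?
\end{problem}

Cancellation is used both in the Euclidean algorithm of Section~\ref{S:Approx} and in equation~\eqref{Eq:g}.

\begin{problem}
Is every conical refinement monoid elementarily equivalent to $\rV(R)$ for some regular ring~$R$?
\end{problem}

\begin{problem}
Can the embedding in Corollary~\ref{C:Unital} be chosen elementary, with no restriction on the quantifiers?
\end{problem}

\end{document}
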